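\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Infinite symmetric conservative index]{Infinite conservative index implies infinite symmetric conservative index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the fourth Cartesian power of an invertible nonsingular transformation $T$ is conservative, then so is $T\times T^{-1}$. More generally, if one product of $2k$ factors, each equal to $T$ or $T^{-1}$, is conservative, then every such product of $k$ factors is conservative. So infinite conservative index implies infinite symmetric conservative index, which answers a question of Loh, Silva and Athiwaratkun. For K-automorphisms the same implication follows for ergodic index. We show that $2k$ cannot be lowered to $2k-2$, find the exact threshold for a pair of transformations, and construct a transformation with ergodic Cartesian square whose product with its inverse is totally dissipative. We also determine which families of products of powers of a transformation can have infinite conservative index.
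\end{abstract}

\subjclass[2020]{Primary 37A40, 37A25; Secondary 28D05}

\keywords{Conservative index, infinite measure, nonsingular transformation, rank-one}

\maketitle

\section{Introduction}

Kakutani and Parry \cite{KaPa63} showed that the Cartesian powers $T^{(k)}=T\times\cdots\times T$ of an infinite measure-preserving Markov shift can be ergodic up to any prescribed $k$ and dissipative from then on, and that they can also be ergodic for every $k$. In the latter case $T$ has {\bf infinite ergodic index}. If every $T^{(k)}$ is conservative, $T$ has {\bf infinite conservative index}. These properties turned out to say little about products of different powers of $T$. Adams, Friedman and Silva \cite{AdFrSi01} found a transformation of infinite ergodic index for which $T\times T^2$ is not conservative. Adams and Silva \cite{AdSi15} then showed that, among transformations of infinite conservative index, the set of ratios $p/q\in(0,1)$ for which $T^p\times T^q$ is conservative is completely arbitrary.

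These constructions do not separate $T$ from its inverse. Bergelson asked whether $T\times T^{-1}$ can fail to be ergodic when $T$ has infinite ergodic index. Clancy et al.\ \cite{CFKLPS} and Danilenko \cite{Da16} gave rank-one examples with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic, though still conservative. Call $T^{\ve_1}\times\cdots\times T^{\ve_k}$, where each $\ve_i=\pm1$, a {\bf signed product} of length $k$. Following Loh, Silva and Athiwaratkun \cite{LSA}, we say that $T$ has {\bf infinite symmetric ergodic index} if all of its signed products are ergodic, and {\bf infinite symmetric conservative index} if all of them are conservative. In \cite[Remark 2]{LSA} they asked whether infinite conservative index implies infinite symmetric conservative index, even for rank-one transformations.

Earlier positive results depend on special structure. The product $T\times T^{-1}$ is conservative when $T$ is partially rigid \cite{AdFrSi97} or rank-one \cite{CFKLPS}, and it is ergodic when $T$ is a Markov shift with $T\times T$ ergodic \cite{Da16}. For any measure-preserving $T$, the products $T\times T$ and $T\times T^{-1}$ have the same expected number of returns to a square $A\times A$. But an infinite expected number of returns does not imply conservativity, so this does not settle the question.

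We answer the question affirmatively, for all invertible nonsingular transformations. In Section~\ref{S:main} we prove that
\begin{equation}\label{E:intro}
S\times S\times T\times T \text{ is conservative}\quad\Longrightarrow\quad S\times T^{-1}\text{ is conservative},
\end{equation}
and that if one signed product of $T$ of length $2k$ is conservative, then all those of length $k$ are (Theorem~\ref{T:main}). The proof rests on an inequality, Proposition~\ref{P:key}, which turns a wandering set for $S\times T^{-1}$ into square summable correlations for $S\times T$. It follows that an example for Bergelson's question can never come from a failure of conservativity, as the example of \cite{AdFrSi01} does. It also follows that for K-automorphisms infinite ergodic index implies infinite symmetric ergodic index (Corollary~\ref{C:K}).

In Section~\ref{S:examples} we show that the doubling is needed. Neither copy of $S$ in \eqref{E:intro} can be traded for any number of copies of $T$, nor the other way around (Theorem~\ref{T:pair}). For a single transformation, $2k$ cannot be replaced by $2k-2$ (Theorem~\ref{T:two}); we do not decide whether it can be replaced by $2k-1$. We also construct a transformation $R$ with $R\times R$ ergodic and $R\times R^{-1}$ totally dissipative (Corollary~\ref{C:square}). In Section~\ref{S:class} we characterize the families of products of powers of a transformation that can have infinite conservative index. Invariance under changes of sign is the only constraint besides the obvious ones.

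\section{Preliminaries}

Section~\ref{S:main} uses only the first subsection below. The other two prepare for the examples.

\subsection{Wandering Sets and Koopman Operators}

A {\bf transformation} is an invertible nonsingular map $T$ of a standard $\sigma$-finite measure space $(X,\mu)$. We allow atoms, and an empty Cartesian product is the identity on one point. Relations between sets are understood modulo null sets. A set $W$ is {\bf wandering} if the sets $T^nW$, $n\in\Z$, are pairwise disjoint, and $T$ is {\bf conservative} if every wandering set is null. Write $\omega_n=d\mu\circ T^n/d\mu$. We use the following standard facts (see \cite[\S1.1 and Proposition 1.3.1]{Aa97}).
\begin{enumerate}
\item[(F1)] There is a wandering set $F$ such that $\bigsqcup_{n\in\Z}T^nF$ contains every wandering set. This union is the {\bf dissipative part} of $T$. If it is all of $X$, then $T$ is {\bf totally dissipative}.
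\item[(F2)] If $\mu(X)=1$ and $T$ is conservative, then $\sum_{n\in\Z}\omega_n=\infty$ almost everywhere.
\item[(F3)] For $n\ne0$, the power $T^n$ is conservative if and only if $T$ is. If $S\times T$ is conservative, then so are $S$ and $T$.
\end{enumerate}
If $T_1,\dots,T_k$ are ergodic, then the maps that apply $T_j$ in the $j$th coordinate and fix the others generate an ergodic action of $\Z^k$. This action commutes with $T_1^{\alpha_1}\times\cdots\times T_k^{\alpha_k}$, so it preserves the dissipative part of that product. Such a product is therefore either conservative or totally dissipative.

The {\bf Koopman operator} $U_Tf=\sqrt{\omega_1}\,f\circ T$ is an invertible isometry of the real Hilbert space $L^2(\mu)$. It satisfies
\[
U_T^nf=\sqrt{\omega_n}\,f\circ T^n,\qquad U_T(\one_Af)=\one_{T^{-1}A}\,U_Tf,\qquad U_{S\times T}=U_S\otimes U_T .
\]

\subsection{Rank-One Transformations from Lattice Patterns}\label{SS:rankone}

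We describe cutting and stacking by height sets, as in \cite{CFKLPS,LSA}. Column $C_0$ is the unit interval, and column $C_n$ has $h_n$ levels. The {\bf height set} $H_n$ is a finite set of at least two integers, with least element $0$, any two of which differ by at least $h_n$. To form $C_{n+1}$, cut $C_n$ into $|H_n|$ subcolumns of equal width, place their bases at the heights in $H_n$, and fill the remaining heights with spacers. We always take $h_{n+1}=2(h_n+\max H_n)$. The resulting {\bf rank-one} transformation $T$ is ergodic and preserves an infinite nonatomic measure.

A point $x$ in a given level of $C_m$ has coordinates $x_n\in H_n$, $n\ge m$, which record the subcolumns containing it. Under the normalized measure on the level, these are independent and uniformly distributed. For $x$ and $x'$ in the same level of $C_m$,
\begin{equation}\label{E:orbit}
x'=T^tx\quad\Longleftrightarrow\quad x_n'=x_n\text{ for all large }n\ \text{ and }\ t=\sum_{n\ge m}(x_n'-x_n).
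\end{equation}

We build finitely many rank-one transformations at once from the following data. For each $n\ge0$ we are given a dimension $d_n$ and, for each of the transformations, a {\bf pattern}: a finite subset of $\Z^{d_n}$ with at least two elements. We are also given a {\bf marking} $\phi_n:\Z^{d_n}\to\{0,1\}$.

Suppose the $n$th columns have been built, and let $\bar h_n$ be the largest of their numbers of levels. Let $\Delta_n$ be the set of nonzero vectors $r(a'-a)-s(b'-b)$, where $a,a',b,b'$ lie in the union of the $n$th patterns and $r,s$ are integers with $|r|,|s|\le n+1$. Choose a homomorphism $\lambda_n:\Z^{d_n}\to\Z$ such that
\begin{equation}\label{E:lambda}
|\lambda_n(v)|>2(n+1)\bar h_n\qquad\text{for all }v\in\Delta_n.
\end{equation}
As $\Delta_n$ is finite, some homomorphism vanishes nowhere on it, and a large multiple of that one will do. For a transformation whose $n$th pattern is $P$, let $H_n$ be the translate of
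\[
\{\lambda_n(a)+\phi_n(a):\,a\in P\}
\]
that has least element $0$. By \eqref{E:lambda}, distinct elements of $P$ give integers at least $\bar h_n$ apart. So $H_n$ is a height set, and we may regard the $n$th coordinate of a point as an element of $P$.

\subsection{Criteria for Products}\label{SS:criteria}

Let $P_1,\dots,P_k\subset\Z^d$ be patterns and let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a tuple of nonzero integers. A tuple $a\in P_1\times\cdots\times P_k$ is {\bf $\alpha$-movable} if there are $a'\in P_1\times\cdots\times P_k$ and a nonzero $\tau\in\Q^d$ such that
\begin{equation}\label{E:move}
a_i'=a_i+\alpha_i\tau\qquad\text{for }i=1,\dots,k.
\end{equation}
We write $\rho_\alpha(P_1,\dots,P_k)$ for the proportion of tuples that are $\alpha$-movable.

An {\bf $\alpha$-matching} is an injective map $a\mapsto a'$ from a subset of $P_1\times\cdots\times P_k$ into $P_1\times\cdots\times P_k$ such that, for every $a$ in its domain, \eqref{E:move} holds with some $\tau=\tau(a)\in\Z^d$ and the $2k$ vectors $a_1,\dots,a_k,a_1',\dots,a_k'$ are distinct. Its {\bf density} is the proportion of tuples lying in its domain.

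In the next two statements, a {\bf product} means $R=T_1^{\alpha_1}\times\cdots\times T_k^{\alpha_k}$, where the $T_i$ are taken, possibly with repetition, from transformations built together as in Section~\ref{SS:rankone}. We write $P_{i,n}$ for the $n$th pattern of $T_i$. A point in a product of levels of the $m$th columns then has coordinates $a_n\in P_{1,n}\times\cdots\times P_{k,n}$ for $n\ge m$. Both proofs adapt standard rank-one arguments (compare \cite{CFKLPS,Da16}).

\begin{lemma}\label{L:diss}
If $\sum_n\rho_\alpha(P_{1,n},\dots,P_{k,n})<\infty$, then $R$ is totally dissipative for every choice of markings.
\end{lemma}

\begin{proof}
Choose $m\ge\max_i|\alpha_i|$ so that the sum over $n\ge m$ is less than $1$. In the product of the bases of the $m$th columns, let $W$ be the set of points none of whose coordinates $a_n$ is $\alpha$-movable. Then $W$ has positive measure, and it suffices to show that $W$ is wandering.

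Suppose that $x$ and $x'=R^tx$ lie in $W$, with $t\neq0$, and have coordinates $a_n$ and $a_n'$. By \eqref{E:orbit} there is a largest $N$ with $a_N\ne a_N'$. Let $v_i$ be the $i$th entry of $a_N'-a_N$. In the sum \eqref{E:orbit} for $T_i$, the terms with $n<N$ contribute at most $\bar h_N-1$ in absolute value, and $\phi_N$ contributes at most $1$. Hence $|\alpha_it-\lambda_N(v_i)|\le\bar h_N$, and
\[
|\lambda_N(\alpha_\ell v_i-\alpha_iv_\ell)|\le2N\bar h_N\qquad\text{for all }i,\ell.
\]
By \eqref{E:lambda}, $\alpha_\ell v_i=\alpha_iv_\ell$. So $\tau=v_i/\alpha_i$ does not depend on $i$, and it is nonzero. Thus $a_N$ is $\alpha$-movable, contradicting $x\in W$.
\end{proof}

\begin{proposition}\label{P:erg}
Fix the patterns and a countable collection of products. Suppose that for each $R$ in the collection there is $\delta>0$ such that $P_{1,n},\dots,P_{k,n}$ have an $\alpha$-matching of density at least $\delta$ for infinitely many $n$. Then the markings can be chosen so that every product in the collection is ergodic.
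\end{proposition}

\begin{proof}
For each product $R$ in the collection and each index $j$ of one of its factors, choose an infinite set $N(R,j)$ of stages at which $R$ has a matching as in the hypothesis. There are countably many pairs $(R,j)$, so we may take these sets pairwise disjoint.

Let $n\in N(R,j)$. Give $\phi_n$ independent uniform values in $\{0,1\}$ on the union of the $n$th patterns. For each $a$ in the domain of the matching, the probability that $\phi_n$ is $1$ at $a_j'$ and $0$ at the other $2k-1$ entries of $a$ and $a'$ equals $4^{-k}$. So we can fix $\phi_n$ for which this happens on a set $E_n$ of tuples of proportion at least $\beta=4^{-k}\delta$. All values of the markings not yet specified are set to $0$.

Now fix $R$ and $j$, and let $V_j$ apply $T_j$ in the $j$th coordinate. Let $A$ be $R$-invariant, and suppose that $B=A\setminus V_jA$ has positive measure. Then for some $m$ there is a product $I$ of levels of the $m$th columns in which $B$ has relative measure greater than $1-\beta/2$. Take $n\in N(R,j)$ with $n\ge m$, and let $J$ be the set of points of $I$ whose $n$th coordinate $a$ lies in $E_n$. Replacing this coordinate by $a'$ defines an injective measure-preserving map $\sigma:J\to I$, and \eqref{E:orbit} gives
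\[
\sigma x=V_jR^{\lambda_n(\tau(a))}x .
\]
Hence $\sigma(J\cap B)\subset I\cap V_jA\subset I\setminus B$. The first of these sets has relative measure greater than $\beta/2$ in $I$ and the last has relative measure less than $\beta/2$, a contradiction.

So $A\subset V_jA$. The same holds for the complement of $A$, whence $V_jA=A$. Since $V_1,\dots,V_k$ generate an ergodic action, $A$ is null or conull.
\end{proof}

As the measures are nonatomic, these ergodic products are also conservative.

\section{Infinite Conservative Index is Symmetric}\label{S:main}

In this section the transformations are arbitrary: they need not be ergodic or have an invariant measure. We begin with an estimate for a single transformation, in which the wandering set is allowed to change with the time $n$.

\begin{lemma}\label{L:wandering}
Let $R$ be a transformation of $(Z,m)$, and for each $n\in\Z$ let $W_n$ be a wandering set for $R$. Then for all $f,g\in L^2(m)$,
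\[
\sum_{n\in\Z}\big\langle U_R^nf,\,\one_{W_n}g\big\rangle^2\le\|f\|^2\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Let $F$ be the wandering set for $R$ given by (F1). For $z\in F$ and $j\in\Z$ put $f_z(j)=U_R^jf(z)$ and $g_z(j)=U_R^jg(z)$. For any $u,v\in L^2(m)$, a change of variables gives
\begin{equation}\label{E:change}
\int_{R^jF}uv\,dm=\int_F(U_R^ju)(U_R^jv)\,dm .
\end{equation}
Summing over $j$, we get
\begin{equation}\label{E:norms}
\int_F\|f_z\|_{\ell^2}^2\,dm(z)\le\|f\|^2,\qquad \int_F\|g_z\|_{\ell^2}^2\,dm(z)\le\|g\|^2 .
\end{equation}

Because $W_n$ is wandering, for almost every $z\in F$ there is at most one $j$ with $R^jz\in W_n$. When there is one, call it $j_n(z)$ and put
\[
b_n(z)=f_z\big(j_n(z)+n\big)\,g_z\big(j_n(z)\big).
\]
Otherwise put $b_n(z)=0$. Since $W_n\subset\bigsqcup_jR^jF$, equation \eqref{E:change} shows that
\[
\big\langle U_R^nf,\one_{W_n}g\big\rangle=\sum_{j\in\Z}\int_F\one_{W_n}(R^jz)\,f_z(j+n)\,g_z(j)\,dm(z)=\int_Fb_n\,dm .
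\]
For fixed $z$, the pair $(j_n(z)+n,\,j_n(z))$ determines $n$, so different values of $n$ give different pairs. Therefore
\[
\sum_nb_n(z)^2\le\sum_{i,j\in\Z}f_z(i)^2g_z(j)^2=\|f_z\|_{\ell^2}^2\|g_z\|_{\ell^2}^2 .
\]
By Minkowski's integral inequality, the Cauchy--Schwarz inequality and \eqref{E:norms},
\[
\bigg(\sum_n\Big(\int_Fb_n\,dm\Big)^2\bigg)^{1/2}\le\int_F\|f_z\|_{\ell^2}\|g_z\|_{\ell^2}\,dm(z)\le\|f\|\,\|g\| .\qedhere
\]
\end{proof}

In the next proposition the hypothesis concerns $S\times T^{-1}$, while the conclusion concerns $S\times T$.

\begin{proposition}\label{P:key}
Let $S$ and $T$ be transformations of $(X,\mu)$ and $(Y,\nu)$, and let $W$ be a wandering set for $S\times T^{-1}$. Then for all unit vectors $f_1,f_2\in L^2(\mu)$ and $g_1,g_2\in L^2(\nu)$,
\[
\sum_{n\in\Z}\big\langle U_{S\times T}^n(f_1\otimes g_1),\ \one_W\,(f_2\otimes g_2)\big\rangle^2\le1 .
\]
\end{proposition}

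\begin{proof}
Let $R=S\times T^{-1}$ and $W_n=(\Id\times T^n)W$. Since $\Id\times T$ commutes with $R$, each $W_n$ is wandering for $R$. Apply the isometry $\Id\otimes U_T^{-n}$ to both entries of the $n$th inner product, and then regroup the four factors:
\begin{align*}
&\big\langle U_{S\times T}^n(f_1\otimes g_1),\ \one_W(f_2\otimes g_2)\big\rangle\\
&\qquad=\int_{W_n}U_S^nf_1(x)\;g_1(y)\;f_2(x)\;U_T^{-n}g_2(y)\;d\mu(x)\,d\nu(y)\\
&\qquad=\big\langle U_R^n(f_1\otimes g_2),\ \one_{W_n}(f_2\otimes g_1)\big\rangle .
\end{align*}
Now apply Lemma~\ref{L:wandering} with $f=f_1\otimes g_2$ and $g=f_2\otimes g_1$.
\end{proof}

\begin{theorem}\label{T:four}
If $T_1\times T_2\times T_3\times T_4$ is conservative, then at least one of $T_1\times T_2^{-1}$ and $T_3\times T_4^{-1}$ is conservative.
\end{theorem}

\begin{proof}
Conservativity depends only on the measure class, so we may assume that all four measures are probabilities. Let $m$ and $m'$ be the product measures for $T_1\times T_2$ and $T_3\times T_4$, and let $\omega_n$ and $\omega_n'$ be the Radon--Nikodym derivatives of the $n$th powers of these two transformations.

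Suppose that $T_1\times T_2^{-1}$ and $T_3\times T_4^{-1}$ have wandering sets $W$ and $W'$ of positive measure. Put
\[
c_n=\int_W\sqrt{\omega_n}\,dm,\qquad c_n'=\int_{W'}\sqrt{\omega_n'}\,dm' .
\]
Proposition~\ref{P:key}, with all four functions equal to $1$, gives $\sum_nc_n^2\le1$ and $\sum_n(c_n')^2\le1$. Hence
\[
\int_{W\times W'}\sum_{n\in\Z}\sqrt{\omega_n(z)\,\omega_n'(z')}\;dm(z)\,dm'(z')=\sum_{n\in\Z}c_nc_n'\le1 .
\]
A summable sequence is square summable, so $\sum_n\omega_n(z)\omega_n'(z')<\infty$ almost everywhere on $W\times W'$. The terms of this series are the Radon--Nikodym derivatives of the powers of $T_1\times T_2\times T_3\times T_4$, which contradicts (F2).
\end{proof}

Taking $T_1=T_3=S$ and $T_2=T_4=T$ gives \eqref{E:intro}.

\begin{corollary}\label{C:pair}
If $S^{(2)}\times T^{(2)}$ is conservative, then so is $S\times T^{-1}$. In particular, if $T^{(4)}$ is conservative, then so is $T\times T^{-1}$.
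\end{corollary}

We can now answer the question from \cite{LSA}.

\begin{theorem}\label{T:main}
Let $T$ be an invertible nonsingular transformation and let $k\ge1$. If some signed product of $T$ of length $2k$ is conservative, then every signed product of $T$ of length $k$ is conservative. Consequently, $T$ has infinite conservative index if and only if it has infinite symmetric conservative index.
\end{theorem}

\begin{proof}
Let $T^{\ve_1}\times\cdots\times T^{\ve_{2k}}$ be conservative, and let $R=T^{\eta_1}\times\cdots\times T^{\eta_k}$ be a signed product. Let $T_1$ be the product of the factors $T^{\ve_i}$ with $i\le k$ and $\ve_i=\eta_i$, and let $T_2$ be the product of those with $i\le k$ and $\ve_i=-\eta_i$. Define $T_3$ and $T_4$ in the same way, with $\ve_{k+i}$ in place of $\ve_i$. Up to the order of the factors, $T_1\times T_2\times T_3\times T_4$ is the given conservative product, while both $T_1\times T_2^{-1}$ and $T_3\times T_4^{-1}$ are $R$. So $R$ is conservative by Theorem~\ref{T:four}.
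\end{proof}

Following \cite[Definition 1.1]{DaLe}, a conservative ergodic $T$ is {\bf sharply weak mixing} if, for every conservative ergodic $S$, the product $T\times S$ is either ergodic or totally dissipative. Every conservative nonsingular K-automorphism has this property, by \cite{SiTh95} (see \cite[\S1.2]{DaLe}). The next corollary extends to this class Danilenko's result \cite{Da16} that no Markov shift is an example for Bergelson's question.

\begin{corollary}\label{C:K}
Let $T$ be sharply weak mixing, for instance a conservative K-automorphism. If $T^{(2k)}$ is conservative, then every signed product of length $k$ is ergodic. In particular, if $T$ has infinite ergodic index, then it has infinite symmetric ergodic index.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main} and (F3), all signed products of length at most $k$ are conservative. We show by induction on the length that they are ergodic, the case of length $1$ being clear. After passing to the inverse if necessary, a longer one has the form $T\times S$, where $S$ is a shorter signed product and so is conservative ergodic. Since $T\times S$ is not totally dissipative, it is ergodic.
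\end{proof}

\begin{remark}
When $S$ and $T$ are the translation by $1$ on $\Z$, Proposition~\ref{P:key} has a combinatorial form. If $A,B\subset\Z$ are finite and $(x,y)\mapsto x+y$ is injective on $W\subset A\times B$, then
\[
\sum_{n\in\Z}\big|\{(x,y)\in W:\ (x+n,y+n)\in A\times B\}\big|^2\le|A|^2|B|^2 .
\]
The exchange of $g_1$ and $g_2$ in the proof corresponds to rewriting $x-y=x'-y'$ as $x+y'=x'+y$. This rewriting is a familiar step in estimates comparing sums with differences; see for example \cite{KaTa99,Ta10}.
\end{remark}

\begin{remark}
The proofs of Theorems~\ref{T:four} and \ref{T:main} use only (F1), (F2) and the commutativity of $\Z$. They therefore apply to free nonsingular actions $(T_g)$ of any countably infinite abelian group, with $(T_{-g})$ in the role of $T^{-1}$.
\end{remark}

\section{The Factor Two is Necessary}\label{S:examples}

The examples of \cite{CFKLPS,Da16} distinguish $T\times T$ from $T\times T^{-1}$ by placing a set and its reflection in the same height set. We combine that idea with patterns that are layers of a discrete cube. These are close relatives of the lattice simplices that are used to make sumsets and difference sets differ in size \cite{HRY}.

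Let $B(d,s)\subset\Z^d$ be the set of vectors with $s$ entries equal to $1$ and all other entries equal to $0$. We write $e_c$ for the standard basis vectors.

\begin{lemma}\label{L:layers}
Let $\ve,\eta\in\{1,-1\}^k$, and let $P_i=\eta_iB(d,s_i)$, where $4\le s_i<d$. Put $p_i=s_i/d$, $K=\{i:\,\ve_i=\eta_i\}$, and
\[
u=d\prod_{i\in K}p_i\prod_{i\notin K}(1-p_i),\qquad v=d\prod_{i\in K}(1-p_i)\prod_{i\notin K}p_i .
\]
Then $\rho_\ve(P_1,\dots,P_k)\le\min\{u,v\}$, and there is an $\ve$-matching of density at least $1-u^{-1}-v^{-1}-k^2\max_ip_i$.
\end{lemma}

\begin{proof}
A uniformly chosen tuple has the form $a_i=\eta_i\one_{A_i}$, where the $A_i$ are independent uniform subsets of $\{1,\dots,d\}$ of sizes $s_i$. The sets
\[
U=\bigcap_{i\in K}A_i\cap\bigcap_{i\notin K}A_i^c,\qquad V=\bigcap_{i\in K}A_i^c\cap\bigcap_{i\notin K}A_i
\]
have expected sizes $u$ and $v$. Equation \eqref{E:move} says that $\one_{A_i'}-\one_{A_i}$ equals $\tau$ for $i\in K$ and $-\tau$ for $i\notin K$. So the entries of $\tau$ lie in $\{0,1,-1\}$ and sum to $0$. If $\tau\ne0$, it has an entry $-1$, whose index lies in $U$, and an entry $1$, whose index lies in $V$. Markov's inequality gives the first claim.

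Two given indices both lie in $A_i$ with probability at most $p_i^2$, and both lie outside $A_i$ with probability at most $(1-p_i)^2$. So the variance of $|U|$ is at most $u$, and by Chebyshev's inequality $U$ is empty with probability at most $u^{-1}$. Likewise $V$ is empty with probability at most $v^{-1}$.

Let $E$ be the set of tuples for which $U$ and $V$ are nonempty. Join $a\in E$ to each tuple $a'$ given by \eqref{E:move} with $\tau=e_c-e_b$, where $b\in U$ and $c\in V$. Passing from $a$ to $a'$ moves $b$ from $U$ to $V$ and $c$ from $V$ to $U$, and changes these sets in no other way. So this defines an undirected graph on $E$ in which the degree $|U||V|$ is positive and constant on each component. By Hall's marriage theorem, there is a permutation $a\mapsto a'$ of $E$ taking every tuple to a neighbor.

It remains to discard the tuples for which the $2k$ entries of $a$ and $a'$ are not distinct. We always have $a_i\ne a_i'$. If $i<\ell$ and one of $a_i,a_i'$ equals one of $a_\ell,a_\ell'$, then $|A_i\cap A_\ell|\ge s_i-2\ge s_i/2$. The expected size of $A_i\cap A_\ell$ is $s_ip_\ell$, so this has probability at most $2p_\ell$. Summing over the pairs $i<\ell$ gives the second claim.
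\end{proof}

Our first example shows that the first statement of Corollary~\ref{C:pair} is exact.

\begin{theorem}\label{T:pair}
There are rank-one infinite measure-preserving transformations $S$ and $T$ such that $S\times T^{(k)}$ and $S^{(k)}\times T$ are ergodic for every $k\ge1$, while $S\times T^{-1}$ is totally dissipative. Hence, for $a,b\ge1$, conservativity of $S^{(a)}\times T^{(b)}$ implies that of $S\times T^{-1}$ for all pairs of transformations if and only if $a\ge2$ and $b\ge2$.
\end{theorem}

\begin{proof}
Choose positive integers $k_n$ so that every value occurs for infinitely many even $n$ and infinitely many odd $n$. At stage $n$ put $k=k_n$, $q=2^{n+2}$, $d=q^{2k+1}$, and
\[
P=B(d,q),\qquad Q=-B(d,d/q^2).
\]
For even $n$ give $S$ the pattern $P$ and $T$ the pattern $Q$. For odd $n$ do the opposite.

Apply Lemma~\ref{L:layers} to $(P,Q)$ or $(Q,P)$, with $\ve=(1,-1)$. One of $u$ and $v$ equals $d\cdot q^{-2k}\cdot q^{-2}=1/q$, which is summable in $n$. By Lemma~\ref{L:diss}, $S\times T^{-1}$ is totally dissipative.

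Next apply it to one copy of $P$ and $k$ copies of $Q$, with all $\ve_i=1$. Then
\[
u=q(1-q^{-2})^k,\qquad v=q(1-q^{-2k}),\qquad\max_ip_i=q^{-2}.
\]
For fixed $k$, the density of the matching tends to $1$ along the stages with $k_n=k$. The even stages serve for $S\times T^{(k)}$ and the odd stages for $S^{(k)}\times T$, so Proposition~\ref{P:erg} provides markings for which all these products are ergodic.

The last assertion follows from this example, Corollary~\ref{C:pair} and (F3).
\end{proof}

For a single transformation, the length $2k$ in Theorem~\ref{T:main} is within one of the best possible.

\begin{theorem}\label{T:two}
For every $k\ge2$ there is a rank-one infinite measure-preserving $T$ such that $(T\times T^{-1})^{(k-1)}$ is ergodic and $T^{(k)}$ is totally dissipative.
\end{theorem}

\begin{proof}
At stage $n$ put $q=2^{n+2}$ and use the pattern $B(q^{2k-1},q^{2k-3})$, so that every $p_i$ in Lemma~\ref{L:layers} equals $q^{-2}$. For $k$ positive signs we get $u=1/q$, and Lemma~\ref{L:diss} applies. For $k-1$ signs of each kind we get $u=v=q(1-q^{-2})^{k-1}$, and Proposition~\ref{P:erg} applies.
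\end{proof}

In that example it is the mixed product that is conservative. To reverse the roles, we let the two patterns of Theorem~\ref{T:pair} occur in different parts of a single pattern.

\begin{theorem}\label{T:mixed}
For every $k\ge3$ there is a rank-one infinite measure-preserving $T$ such that $T^{(k)}$ is ergodic, while every signed product of length $k$ that contains both $T$ and $T^{-1}$ is totally dissipative.
\end{theorem}

\begin{proof}
At stage $n$ put $q=2^{n+k}$, $d=q^{2k-1}$, and
\[
Q_1=B(d,q),\qquad Q_2=\cdots=Q_k=-B(d,d/q^2).
\]
As in the proof of Theorem~\ref{T:pair}, we have $\rho_{(1,-1)}(Q_1,Q_2)\le1/q$, and $Q_1,\dots,Q_k$ have a $(1,\dots,1)$-matching whose density tends to $1$ as $n\to\infty$.

Call $1,\dots,q$ colors, and let $\mathcal B$ be the set of $k$-tuples of distinct colors. For $\beta\in\mathcal B$ and a color $c$, put $Q_{\beta,c}=Q_i$ if $c=\beta_i$, and $Q_{\beta,c}=\{0\}$ if $c$ does not occur in $\beta$. The $n$th pattern of $T$ is
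\[
P=\bigsqcup_{c=1}^q\Big(\{e_c\}\times\prod_{\beta\in\mathcal B}Q_{\beta,c}\Big)\ \subset\ \Z^q\times(\Z^d)^{\mathcal B}.
\]
We say that the elements of the $c$th piece have color $c$. By symmetry the pieces have equal size. So the colors $\gamma=(\gamma_1,\dots,\gamma_k)$ of a uniform tuple $a\in P^k$ are distinct with probability at least $1-k^2/q$.

Given distinct colors $\gamma$, the $\gamma$-components of $a_1,\dots,a_k$ form a uniform element of $Q_1\times\cdots\times Q_k$. Apply the matching to these components and leave everything else unchanged. This map preserves the colors, so it is injective and the $2k$ vectors involved are distinct. It is thus a $(1,\dots,1)$-matching for $P,\dots,P$, with density tending to $1$. By Proposition~\ref{P:erg} we can make $T^{(k)}$ ergodic.

Now let $\ve\in\{1,-1\}^k$ take both values. Suppose that $a$ has distinct colors $\gamma$ and is $\ve$-movable, with $a'$ and $\tau$ as in \eqref{E:move}, and let $\gamma'$ be the colors of $a'$. Since $k\ge3$, there are $i\ne\ell$ with $\ve_i=\ve_\ell$, and then
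\[
e_{\gamma_i'}-e_{\gamma_i}=e_{\gamma_\ell'}-e_{\gamma_\ell}.
\]
As $\gamma_i\neq\gamma_\ell$, both sides vanish. So the $\Z^q$-component of $\tau$ is zero, and $\gamma'=\gamma$. If $\beta$ omits some color $\gamma_i$, then the $\beta$-components of $a_i$ and $a_i'$ are both zero, and so is the $\beta$-component $\tau_\beta$ of $\tau$. Hence $\tau_\beta\ne0$ for one of the $k!$ rearrangements $\beta$ of $\gamma$.

For each rearrangement $\beta$, let $i$ be the index with $\gamma_i=\beta_1$, and fix $\ell$ with $\ve_\ell=-\ve_i$. Given $\gamma$, the $\beta$-components of $a_i$ and $a_\ell$ form a uniform element of $Q_1\times Q_2$. If $\tau_\beta\ne0$, this pair is $(1,-1)$-movable, which has probability at most $1/q$. Altogether,
\[
\rho_\ve(P,\dots,P)\le\frac{k^2+k!}{q},
\]
and Lemma~\ref{L:diss} completes the proof.
\end{proof}

No rank-one transformation has these properties for $k=2$, since $T\times T^{-1}$ is then conservative \cite{CFKLPS}. A Cartesian square of one does.

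\begin{corollary}\label{C:square}
There is an infinite measure-preserving transformation $R$ such that $R\times R$ is conservative ergodic and $R\times R^{-1}$ is totally dissipative.
\end{corollary}

\begin{proof}
Take $R=T\times T$, where $T$ is given by Theorem~\ref{T:mixed} with $k=4$.
\end{proof}

\begin{remark}
By Corollaries~\ref{C:pair} and \ref{C:square}, the least $N$ for which conservativity of $T^{(N)}$ always implies that of $T\times T^{-1}$ is $3$ or $4$. We do not know which. More generally, we do not know whether $2k$ can be replaced by $2k-1$ in Theorem~\ref{T:main} when $k\ge2$.
\end{remark}

\section{All Saturated Families of Exponents Occur}\label{S:class}

For a finite nonempty set $E$ of nonzero integers, let $T_E$ be the Cartesian product of the powers $T^a$, $a\in E$. Let $\mathcal I(T)$ be the family of those $E$ for which $T_E$ has infinite conservative index. The results of \cite{AdSi15} suggest that $\mathcal I(T)$ should be nearly arbitrary, while Theorem~\ref{T:main} imposes a symmetry on it. Here we describe exactly which families occur.

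Call a family $\mathcal I$ of finite nonempty subsets of $\Z\setminus\{0\}$ {\bf saturated} if, for every $E\in\mathcal I$ and every nonzero rational $r$, each nonempty set of integers contained in $rE\cup(-rE)$ belongs to $\mathcal I$.

\begin{proposition}\label{P:saturated}
For every transformation $T$, the family $\mathcal I(T)$ is saturated.
\end{proposition}

\begin{proof}
Let $E\in\mathcal I(T)$. By Theorem~\ref{T:main} applied to $T_E$, all Cartesian powers of $T_E\times T_E^{-1}$ are conservative. By (F3), so is every finite product of powers of $T$ with exponents in $E\cup(-E)$. Let $r=p/q$, and let $R$ be a finite product of powers of $T$ with exponents in $rE\cup(-rE)$. Then $R^q$ is the $p$th power of a product of the previous kind, so $R$ is conservative by (F3).
\end{proof}

For the converse we use patterns made of pairs of points with prescribed gaps. They are a many-exponent version of the four-subcolumn construction of \cite{AdFrSi01,AdSi15}.

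\begin{theorem}\label{T:class}
A family $\mathcal I$ equals $\mathcal I(T)$ for some invertible nonsingular $T$ if and only if it is saturated. In that case $T$ can be taken rank-one and infinite measure-preserving. If $\mathcal I$ is also nonempty, we can arrange that $T_E$ has infinite ergodic index for $E\in\mathcal I$ and is totally dissipative for $E\notin\mathcal I$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{P:saturated}. For the empty family, take $T$ from Theorem~\ref{T:two} with $k=2$. Then no $T^a\times T^a$ with $a\ne0$ is conservative, so $\mathcal I(T)$ is empty.

Let $\mathcal I$ be saturated and nonempty. List all finite tuples whose set of entries belongs to $\mathcal I$, with each tuple appearing infinitely often. If the $n$th tuple is $\alpha=(\alpha_1,\dots,\alpha_k)$, let the $n$th pattern be
\[
P=\{e_i,\ e_i+\alpha_ie_0:\ 1\le i\le k\}\subset\Z^{k+1},
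\]
where $e_0,\dots,e_k$ is the standard basis. The single assignment
\[
(e_1,\dots,e_k)\mapsto(e_1+\alpha_1e_0,\dots,e_k+\alpha_ke_0)
\]
is an $\alpha$-matching of density $(2k)^{-k}$. By Proposition~\ref{P:erg} we can make $T^{\alpha_1}\times\cdots\times T^{\alpha_k}$ ergodic for every tuple in the list. Then $T_E$ has infinite ergodic index for every $E\in\mathcal I$.

Now let $E'=\{\beta_1,\dots,\beta_\ell\}$ lie outside $\mathcal I$, and put $\beta=(\beta_1,\dots,\beta_\ell)$. Fix a stage, with $\alpha$ and $P$ as above, and let $E\in\mathcal I$ be the set of entries of $\alpha$. Suppose that some tuple in $P^\ell$ is $\beta$-movable. Then there is a nonzero $\tau$ with $\beta_i\tau\in P-P$ for all $i$, and there are two cases.
\begin{enumerate}
\item[\textbf{Case 1}:] $\tau_j\ne0$ for some $j\ge1$. Then $\beta_i\tau_j=\pm1$ for all $i$, so $E'\subset\{\beta_1,-\beta_1\}$. Hence $E'\subset rE\cup(-rE)$ with $r=\beta_1/\alpha_1$.
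\item[\textbf{Case 2}:] $\tau=te_0$ with $t\neq0$. The nonzero multiples of $e_0$ in $P-P$ are the vectors $\pm\alpha_je_0$. Hence $E'\subset rE\cup(-rE)$ with $r=1/t$.
\end{enumerate}
In both cases saturation gives $E'\in\mathcal I$, a contradiction. So $\rho_\beta(P,\dots,P)=0$ at every stage, and $T_{E'}$ is totally dissipative by Lemma~\ref{L:diss}.
\end{proof}

\end{document}
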